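\documentclass[11pt, leqno]{amsart}
\usepackage{amsthm, amsmath, amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{Remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Q}{{\bf Q}}
\newcommand{\Z}{{\bf Z}}
\newcommand{\F}{{\bf F}}
\newcommand{\A}{{\bf A}}
\renewcommand{\O}{{\mathcal O}}
\newcommand{\cG}{{\mathcal G}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\Kr}{{\rm K}}
\newcommand{\SK}{{\rm SK}}
\newcommand{\GL}{{\rm GL}}
\newcommand{\SL}{{\rm SL}}
\newcommand{\Er}{{\rm E}}
\newcommand{\Mr}{{\rm M}}
\newcommand{\Det}{{\rm Det}}
\newcommand{\Ind}{{\rm Ind}}
\newcommand{\Res}{{\rm Res}}
\newcommand{\Gal}{{\rm Gal}}

\begin{document}

\title[The fixed point theorem for group determinants]{Determinants of a $p$-adic group ring. \\ A short proof of the fixed point theorem.}
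\author{Claude}
\date{Autonomous unpublished manuscript}


\maketitle

\noindent {\bf Abstract:}
{\sl We give a short proof of the fixed point theorem of Chinburg, Pappas and Taylor for the determinantal image of $\Kr_1$ of a $p$-adic group ring. The kernel of the determinant is shown to be a smooth group scheme with connected fibres. This gives each determinant a unique normal form, and descent follows at once. Neither the group logarithm nor a lift of Frobenius is needed, so the proof also covers wildly ramified extensions.}

\bigskip

\centerline{\sc Contents}
\medskip

\noindent \S 1. Introduction\\
\S 2. Generalities\\
\S 3. The kernel of the determinant for $p$-groups\\
\S 4. Character action and reduction to $p$-groups\\
\S 5. Descent and fixed points

\bigskip

\section{Introduction}

Let $p$ be a prime and $G$ a finite group. Taylor's fixed point theorem says that determinants of units of $p$-adic group rings satisfy Galois descent in tame extensions of $p$-adic fields. It is a main step in his proof of Fr\"ohlich's conjecture ([T1], [T2]). Chinburg, Pappas and Taylor [CPT1] proved such a theorem for coefficient rings of higher dimension which carry a lift of Frobenius. Our purpose is to prove their theorem by a shorter route.

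We first fix the definition of the determinant. For a commutative $\Z_p$-algebra $B$ without $p$-torsion, the reduced norm of the semisimple algebra $\Q_p[G]$ gives a homomorphism
\[
\Det:\Kr_1(B[G])\rightarrow Z(B[1/p][G])^\times ,
\]
natural in $B$, where $Z$ denotes the centre. We write $\SK_1(B[G])$ for its kernel. After extension of scalars to a splitting field, $\Det(x)$ becomes $(\det\rho_\chi(x))_\chi$, where $\rho_\chi$ runs over the irreducible representations of $G$. Thus for a domain $B$ it is the map of [CPT1]. Automorphisms of $B$ act on both sides through the coefficients.
\medskip

\noindent\textbf{Hypothesis:} A commutative ring will be called \emph{admissible} if

(i) it has no $p$-torsion, and

(ii) it is $p$-adically complete and separated.

\begin{thm}\label{fixed}
Let $S$ be an admissible ring, let $\Delta$ be any group of automorphisms of $S$, and put $R=S^\Delta$. Then, for every finite group $G$,
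\[
\Det(\GL(S[G]))^{\Delta}=\Det(\GL(R[G])).
\]
\end{thm}

The fixed point theorem of [CPT1], Theorem 1.5 there, is the special case in which $S$ and $R$ are Noetherian normal domains with lifts of Frobenius, $S$ is free of finite rank over $R$, the trace is surjective, and $\Delta$ is the Galois group of the fields of fractions. We obtain Theorem \ref{fixed} from the following normal form.

\begin{thm}\label{normal}
Let $r$ be the number of conjugacy classes of $G$ and let $n\geq 3$. There is a matrix $\sigma\in \Mr_n(\Z_p[T_1,\dots,T_r][G])$ such that, for every admissible ring $B$, the map $y\mapsto \Det(\sigma(y))$ is a bijection
\[
\{y\in B^r : \sigma(y)\ \text{is invertible}\}\xrightarrow{\ \sim\ }\Det(\GL_n(B[G])).
\]
\end{thm}

Two further results come with little extra work. The first extends Theorem 1.2 of [CPT1]. The second contains Conjecture 2.3 of Izychev and Venjakob [IV].

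\begin{prop}\label{units}
If $B$ is admissible, then $\Det(\GL(B[G]))=\Det(B[G]^\times)$.
\end{prop}

\begin{cor}\label{wild}
Let $K/\Q_p$ be any Galois extension, let $S$ be the valuation ring of $K$ or of its completion, and let $\Delta\subset\Gal(K/\Q_p)$ be a subgroup. Then $\Det(S[G]^\times)^\Delta=\Det(S^\Delta[G]^\times)$.
\end{cor}

The earlier proofs known to us all rest on the integral group logarithm of Oliver and Taylor ([O], [T2]). In [CPT1] one proves that this logarithm is integral, computes its image, and finds its kernel by extending Wall's theorem on torsion determinants. One then passes to arbitrary groups through twisted group rings, treating $p$ and the other primes separately. Snaith [Sn1] simplified the construction of the logarithm for unramified $p$-adic fields by explicit Brauer induction. Izychev and Venjakob [IV] adapted the method of [CPT1] to infinite $\Delta$. For arbitrary ramification, Snaith [Sn2] describes the obstacles to this method and proves descent for certain $2$-groups with commutator subgroup of order $2$.

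Our argument needs none of the steps just listed. We prove that the kernel of $\Det$ is smooth with connected special fibre, and then choose a cross-section to it. Smoothness and connectedness can be checked over complete local rings which have algebraically closed residue field and contain enough roots of unity. Over such rings Brauer's theorem leads directly to $p$-groups. For $p$-groups we use only the ordinary series $\log$ and $\exp$, on an ideal where they are mutually inverse.

Several ideas are borrowed. Induction on a central commutator $c$ of order $p$, with the logarithm on multiples of $1-c$, goes back to Oliver and Taylor and is used in [CPT1] and [Sn2]. The character action on $\Kr_1$ is due to Swan and Lam. Proposition \ref{sk} below was proved for the Witt ring of $\overline{\F}_p$ in [IV], building on Oliver's work, and $\SK_1$ is computed for many rings with a lift of Frobenius in [CPT2]. Garc\'{\i}a-Rodr\'{\i}guez, Jaikin-Zapirain and Jezernik [GJJ] view the units of a modular $p$-group algebra as an algebraic group, and deduce the dimension of its derived group from Oliver's theorems; the count in Lemma \ref{comm} also appears there. We do not use the results of these papers. Nor do we reprove the exact sequences of [CPT1, Theorem 1.4], which concern the group logarithm itself.

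Section \ref{2} lists the textbook results that we quote and proves two lemmas on the kernel of $\Det$. Section \ref{3} treats $p$-groups and Section \ref{4} arbitrary groups. The four statements above are proved in Section \ref{5}.

\section{Generalities}\label{2}

\subsection{Notation and standard results}

We write $[x,y]=xyx^{-1}y^{-1}$. Let $k=\overline{\F}_p$, and let $\O$ be obtained from the Witt ring $W(k)$ by adjoining the $|G|$-th roots of unity. This is a complete discrete valuation ring over which all the $\rho_\chi$ can be realized. We keep the same $\O$ for subquotients of $G$.

A \emph{test ring} is a complete Noetherian local $\O$-algebra with residue field $k$ and without $p$-torsion. Test rings are admissible and flat over $\O$.

Besides basic properties of smooth morphisms and algebraic groups, we use the following facts.
\smallskip

(A) If $\Lambda$ is a semi-local ring, then $\Lambda^\times\to\Kr_1(\Lambda)$ is onto. For $n\geq3$ the kernel of $\GL_n(\Lambda)\to\Kr_1(\Lambda)$ is the elementary group $\Er_n(\Lambda)$, and this is the commutator subgroup of $\GL_n(\Lambda)$. ([Ba], Chapter V, Theorem 9.1.)
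\smallskip

(B) The Grothendieck ring of $\O[G]$-lattices is the character ring of $G$ ([CR], 38.42 and 39.10). Hence, for a commutative $\O$-algebra $B$, tensor product with lattices makes $\Kr_1(B[G])$ a module over the character ring. For a subgroup $\Gamma$, Frobenius reciprocity gives $(\Ind_\Gamma^G\theta)\cdot x=\Ind_\Gamma^G(\theta\cdot\Res_\Gamma x)$.
\smallskip

(C) The trivial character of $G$ is a sum of virtual characters induced from nilpotent subgroups. (Brauer; see [Se], Theorem 19.)
\smallskip

(D) A smooth connected unipotent group over a perfect field is a successive extension of additive groups ([Bo], 15.5). Torsors under the additive group over an affine scheme are trivial. By induction, such a unipotent group is an affine space, and its torsors over affine schemes are trivial.

\subsection{The kernel of the determinant as a group scheme}

Fix $n\geq1$. Let $\cG$ be the smooth affine group scheme over $\Z_p$ with $\cG(B)=\GL_n(B[G])$. On the generic fibre, $\Det$ is a homomorphism whose kernel is geometrically $\prod_\chi\SL_{n\chi(1)}$, a smooth group of dimension $n^2|G|-r$. Let $\cH$ be the schematic closure of this kernel in $\cG$. It is a flat closed subgroup scheme, and if $B$ has no $p$-torsion then
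\begin{equation}\label{points}
\cH(B)=\{x\in\GL_n(B[G]) : \Det(x)=1\}.
\end{equation}

Let $\O\langle t\rangle$ denote the $p$-adic completion of $\O[t_1,\dots,t_N]$. For a test ring $B$, we call $x\in\cH(B)$ \emph{parametrized} if $x=\Phi(b)$ for some $N$, some $b\in B^N$ and some $\Phi\in\cH(\O\langle t\rangle)$ with $\Phi(0)=1$. Using disjoint sets of variables, we see that products of parametrized elements are parametrized.

\begin{lemma}\label{retract}
Suppose that, for every test ring $B$, all elements of $\cH(B)$ are parametrized. Then $\cH$ is smooth over $\Z_p$ and $\cH_k$ is connected.
\end{lemma}

\begin{proof}
Let $x\in\cH(k)$, and let $B$ be the completed local ring of $\cH_\O$ at $x$. It is a test ring because $\cH$ is flat. Write the tautological point of $\cH(B)$ as $\Phi(b)$, and let $\bar b\in k^N$ be the residue of $b$. The reduction of $\Phi$ is a morphism $\A^N_k\to\cH_k$ sending $0$ to $1$ and $\bar b$ to $x$. Hence $\cH_k$ is connected.

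Lift $\bar b$ to $a\in\O^N$. Then $\Phi$ induces a local $\O$-homomorphism $B\to\O[[t-a]]$, and $t\mapsto b$ is a left inverse to it. So $B$ is a retract of a power series ring over $\O$, and is therefore formally smooth over $\O$. Thus $\cH_k$ is smooth at $x$. Being flat with smooth fibres, $\cH$ is smooth.
\end{proof}

\begin{lemma}\label{comm}
Let $n=1$. Suppose that $\cH$ is smooth and $\cH_k$ is connected. Then, for every test ring $B$, each element of $\cH(B)$ is a product of commutators in $B[G]^\times$.
\end{lemma}

\begin{proof}
Order the elements of $G$ and consider the morphism
\[
f:\prod_{g\in G}\cG\rightarrow\cH,\qquad (x_g)\mapsto\prod_{g}\,[g,x_g].
\]
Its differential at the identity of the special fibre is $(a_g)\mapsto\sum_g(ga_gg^{-1}-a_g)$. The image is the span in $k[G]$ of the differences of conjugate elements of $G$. This has dimension $|G|-r=\dim\cH_k$, so $f$ is smooth at that point.

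It follows that the image of $f_k$ contains a non-empty open subset of the connected group $\cH_k$. Every element of $\cH(k)$ is therefore a product of two values of $f$. Since $\cG(B)\to\cG(k)$ is onto, any $x\in\cH(B)$ is a product of two values of $f$ and an element of $\cH(B)$ that reduces to $1\in\cH(k)$. This last element is also a value of $f$, by smoothness and Hensel's lemma.
\end{proof}

\section{The kernel of the determinant for $p$-groups}\label{3}

In this section $G$ is a $p$-group and $n=1$. Let $\varepsilon:B[G]\to B$ be the augmentation and $I_B$ its kernel. Some power of $I_B$ lies in $pB[G]$. So for admissible $B$ we have $B[G]^\times=B^\times\cdot(1+I_B)$, and for a test ring $B$ the ring $B[G]$ is local.

\begin{prop}\label{pgroup}
If $B$ is a test ring, then every $x\in B[G]^\times$ with $\Det(x)=1$ is a product of commutators in $B[G]^\times$.
\end{prop}

We need one $p$-adic computation.

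\begin{lemma}\label{log}
Let $c\in G$ be central of order $p$, put $z=1-c$, and let $B$ be an admissible $\O$-algebra.

(a) The series $\exp$ and $\log$ are inverse bijections between $zI_B$ and $1+zI_B$.

(b) For $u\in zI_B$, we have $\Det(\exp u)=1$ if and only if $\chi(u)=0$ for all irreducible characters $\chi$.
\end{lemma}

\begin{proof}
(a) Expanding $(1-z)^p=1$ gives $z^p\in pz\Z[c]$. Since $v_p(m!)\leq(m-1)/(p-1)$, it follows that $z^m/m!\in z\Z_p[c]$ for all $m\geq1$. Hence $\exp(zX)-1$ and $\log(1+zX)$ lie in $zX\,\Z_p[c][[X]]$. We may substitute any $a\in I_B$ for $X$, because $a^m\to0$. The formal identities between $\exp$ and $\log$ then give (a).

(b) In $B[1/p][[T]]$ we have $\det\rho_\chi(\exp Tu)=\exp(T\chi(u))$. The coefficients on the left lie in $B$ and tend to $0$. If $\chi(u)=0$, setting $T=1$ gives $\det\rho_\chi(\exp u)=1$. Conversely, if $\det\rho_\chi(\exp u)=1$, setting $T=p^2$ gives $\exp(p^2\chi(u))=1$. As $\exp$ is injective on $p^2B$, we get $\chi(u)=0$.
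\end{proof}

\begin{proof}[Proof of Proposition \ref{pgroup}]
We use induction on $|G|$, for all test rings at once. For abelian $G$ the map $\Det$ is injective on units. Otherwise, the last non-trivial term of the lower central series contains a central commutator $[\gamma,g]\neq1$. Since $[\gamma,g^j]=[\gamma,g]^j$, we can replace $g$ by a power and assume that $c=[\gamma,g]$ is central of order $p$. Put $z=1-c$.

By Lemmas \ref{retract} and \ref{comm}, it is enough to show that every $x\in\cH(B)$ is parametrized. Each commutator in $B[G]^\times$ is a commutator of two elements of $1+I_B$. It is therefore parametrized, since $1+\sum_{h\in G}t_h(h-1)$ is a unit of $\O\langle t\rangle[G]$. So we are free to multiply $x$ by commutators.
\smallskip

{\sl Step 1.} By induction, the image of $x$ in $B[G/\langle c\rangle]^\times$ is a product of commutators. Units lift to $B[G]$, so we may assume that $x=1+za$ with $a\in B[G]$.
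\smallskip

{\sl Step 2.} Put $s=\varepsilon(a)$ and $y=1+s(g-1)\in1+I_B$. From $\gamma g\gamma^{-1}=cg$ we get $\gamma y\gamma^{-1}=y-szg$, and hence
\[
[\gamma,y]\,x=1+z\bigl(a-sgy^{-1}x\bigr).
\]
The element in parentheses has augmentation $s-s=0$. So we may assume that $x\in1+zI_B$.
\smallskip

{\sl Step 3.} By Lemma \ref{log}, $x=\exp u$, where $u\in zI_B$ is killed by every $\chi$. Let $m_1,\dots,m_N$ be a basis of the $\O$-module
\[
\{m\in zI_\O : \chi(m)=0\ \text{for all }\chi\}.
\]
Since $B$ is flat over $\O$, we can write $u=\sum b_jm_j$ with $b_j\in B$. By Lemma \ref{log} for the ring $\O\langle t\rangle$, the element $\Phi=\exp(\sum t_jm_j)$ lies in $\cH(\O\langle t\rangle)$. It satisfies $\Phi(0)=1$ and $\Phi(b)=x$.
\end{proof}

\section{Character action and reduction to $p$-groups}\label{4}

From now on $G$ is an arbitrary finite group.

\begin{prop}\label{sk}
If $B$ is a test ring, then $\SK_1(B[G])=1$.
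\end{prop}

\begin{proof}
For a $p$-group this follows from Proposition \ref{pgroup} and (A).

A nilpotent group has the form $P\times Q$, with $P$ a $p$-group and $|Q|$ prime to $p$. Then $\O[Q]$ is a product of matrix rings over $\O$, so $B[P\times Q]$ is a product of matrix rings over $B[P]$. By Morita equivalence, $\SK_1(B[P\times Q])$ is a product of copies of $\SK_1(B[P])=1$.

In general, use (C) to write $1=\sum_\Gamma\Ind_\Gamma^G\theta_\Gamma$ with each $\Gamma$ nilpotent. Let $x\in\SK_1(B[G])$. The determinant of $\Res_\Gamma x$ at a character $\psi$ equals that of $x$ at $\Ind_\Gamma^G\psi$. Hence $\Res_\Gamma x\in\SK_1(B[\Gamma])=1$, and by (B)
\[
x=\prod_\Gamma\Ind_\Gamma^G(\theta_\Gamma\cdot\Res_\Gamma x)=1.\qedhere
\]
\end{proof}

\begin{thm}\label{smooth}
Let $n\geq3$. Then $\cH$ is smooth over $\Z_p$, the group $\cH_k$ is connected, and $\cH(k)$ is the commutator subgroup of $\cG(k)$.
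\end{thm}

\begin{proof}
By Proposition \ref{sk} and (A), $\cH(B)=\Er_n(B[G])$ for every test ring $B$. Elementary matrices are parametrized, by $e_{ij}(\sum_gt_gg)$, so Lemma \ref{retract} applies. By smoothness, $\cH(k)$ is the image of $\cH(\O)=\Er_n(\O[G])$. This image is $\Er_n(k[G])$, which by (A) is the commutator subgroup of $\cG(k)$.
\end{proof}

\section{Descent and fixed points}\label{5}

\subsection{Proof of Theorem \ref{normal}}\label{5.1}

Fix $n\geq3$, and write $\bar\cG$ and $\bar\cH$ for the fibres over $\F_p$. We first find a cross-section to $\bar\cH$ in $\bar\cG$, and then lift it.

By Wedderburn's principal theorem, $\F_p[G]=\Sigma\oplus J$, where $J$ is the radical and $\Sigma\cong\prod_i\Mr_{d_i}(k_i)$ is a subalgebra, the $k_i$ being finite fields. Thus $\bar\cG=V\rtimes L$, where for an $\F_p$-algebra $C$
\[
V(C)=1+\Mr_n(C\otimes J),\qquad L(C)=\prod_i\GL_{nd_i}(C\otimes k_i).
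\]
The group $V$ is smooth, connected and unipotent. Let $L'\subset L$ be the corresponding product of special linear groups. Let $D\subset L$ consist of the elements $\delta(a)=({\rm diag}(a_i,1,\dots,1))_i$ with $a_i\in(C\otimes k_i)^\times$. Then $L=L'\rtimes D$, and multiplication is an isomorphism of schemes
\begin{equation}\label{dec}
L'\times V\times D\xrightarrow{\ \sim\ }\bar\cG.
\end{equation}

By Theorem \ref{smooth}, $\bar\cH$ is the derived group of $\bar\cG$. So it contains $L'$, and its projection to $L$ lies in $L'$. With $U=\bar\cH\cap V$, multiplication therefore gives $L'\times U\cong\bar\cH$. In particular $U$ is a retract of $\bar\cH$, so it is smooth and connected. By (D), the unipotent group $V/U$ is an affine space $\A^d$, and the $U$-torsor $V\to V/U$ has a section $\tau$. Substituting $V\cong U\times\A^d$ in (\ref{dec}), we obtain an isomorphism
\begin{equation}\label{dec2}
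\bar\cH\times\A^d\times D\xrightarrow{\ \sim\ }\bar\cG,\qquad(x,w,a)\mapsto x\,\tau(w)\,\delta(a).
\end{equation}
Comparing dimensions gives $d+\dim D=r$.

Choose $\F_p$-bases of the $k_i$. Then $\bar\sigma=\tau(w)\delta(a)$ is a matrix over $\F_p[T_1,\dots,T_r][G]$, and $\A^d\times D$ is exactly the open subset of $\A^r$ on which $\bar\sigma$ is invertible. Lift the coefficients of $\bar\sigma$ to $\Z_p$ in any way, and call the result $\sigma$. Let $Y\subset\A^r_{\Z_p}$ be the principal open subset on which $\sigma$ is invertible. The map
\[
\cH\times Y\rightarrow\cG,\qquad(x,y)\mapsto x\,\sigma(y)
\]
is a morphism of flat affine $\Z_p$-schemes, and modulo $p$ it is the isomorphism (\ref{dec2}). By flatness it is an isomorphism modulo every power of $p$. It is therefore bijective on $B$-points whenever $B$ is admissible. Thus the $\sigma(y)$ with $y\in Y(B)$ represent each coset of $\cH(B)$ in $\cG(B)$ exactly once. By (\ref{points}), this proves the theorem. \qed

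\subsection{Proof of Theorem \ref{fixed}}

Clearly $\Det(\GL(R[G]))$ is fixed by $\Delta$. Conversely, a fixed element of $\Det(\GL(S[G]))$ lies in $\Det(\GL_n(S[G]))$ for some $n\geq3$. By Theorem \ref{normal} it equals $\Det(\sigma(y))$ for a unique $y\in S^r$. Each $\alpha\in\Delta$ is $p$-adically continuous, so it fixes the coefficients of $\sigma$. Hence
\[
\Det(\sigma(\alpha y))=\alpha\,\Det(\sigma(y))=\Det(\sigma(y)),
\]
and uniqueness gives $\alpha y=y$. So $\sigma(y)$ is fixed by $\Delta$, as is its inverse. That is, $\sigma(y)\in\GL_n(R[G])$. \qed

\subsection{Proofs of Proposition \ref{units} and Corollary \ref{wild}}

Let $x\in\GL_n(B[G])$ with $n\geq3$, and factor its reduction modulo $p$ by (\ref{dec}). The factor in $L'\subset\bar\cH$ lifts to $\cH(B)$, because $\cH$ is smooth and affine. The factor in $D$ lies in $\GL_1((B/p)[G])$, so it lifts to $B[G]^\times$. Dividing by these lifts, we may assume that $x$ reduces to an element of $V(B/p)$. Then $x$ is congruent to $1$ modulo the Jacobson radical of $B[G]$. Elementary row and column operations make it diagonal with unit entries, so $\Det(x)\in\Det(B[G]^\times)$. This proves Proposition \ref{units}.

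If $S$ is admissible, then so is $S^\Delta$, since it is closed in $S$ and $p^jS\cap S^\Delta=p^jS^\Delta$. So Corollary \ref{wild} for the completion of $K$ follows from Theorem \ref{fixed} and Proposition \ref{units}. For $K$ itself, a given unit of $S[G]$ has its coefficients in a finite Galois subextension of $K/\Q_p$, and we apply the complete case to that subextension. \qed

\begin{thebibliography}{CPT2}

\bibitem[Ba]{Ba} H. Bass, \emph{Algebraic $K$-theory}, Benjamin, 1968.

\bibitem[Bo]{Bo} A. Borel, \emph{Linear algebraic groups}, 2nd ed., Graduate Texts in Math. 126, Springer, 1991.

\bibitem[CPT1]{CPT1} T. Chinburg, G. Pappas, M. J. Taylor, \emph{$\Kr_1$ of a $p$-adic group ring I. The determinantal image}, arXiv:0904.2563. (Theorem numbers refer to the 2009 preprint.)

\bibitem[CPT2]{CPT2} T. Chinburg, G. Pappas, M. J. Taylor, \emph{$\Kr_1$ of a $p$-adic group ring II. The determinantal kernel $\SK_1$}, arXiv:1303.5337.

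\bibitem[CR]{CR} C. W. Curtis, I. Reiner, \emph{Methods of representation theory}, vol. II, Wiley, 1987.

\bibitem[GJJ]{GJJ} J. Garc\'{\i}a-Rodr\'{\i}guez, A. Jaikin-Zapirain, U. Jezernik, \emph{Units of group rings, the Bogomolov multiplier, and the fake degree conjecture}, arXiv:1502.03242.

\bibitem[IV]{IV} D. Izychev, O. Venjakob, \emph{Galois invariants of $K_1$-groups of Iwasawa algebras}, arXiv:1006.5357.

\bibitem[O]{O} R. Oliver, \emph{Whitehead groups of finite groups}, London Math. Soc. Lecture Note Series 132, Cambridge Univ. Press, 1988.

\bibitem[Se]{Se} J.-P. Serre, \emph{Linear representations of finite groups}, Graduate Texts in Math. 42, Springer, 1977.

\bibitem[Sn1]{Sn1} V. P. Snaith, \emph{Explicit Brauer induction}, Cambridge Studies in Advanced Math. 40, Cambridge Univ. Press, 1994.

\bibitem[Sn2]{Sn2} V. P. Snaith, \emph{Galois descent of determinants in the ramified case}, arXiv:1011.0080.

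\bibitem[T1]{T1} M. J. Taylor, \emph{On Fr\"ohlich's conjecture for rings of integers of tame extensions}, Invent. Math. 63 (1981), 41--79.

\bibitem[T2]{T2} M. J. Taylor, \emph{Classgroups of group rings}, London Math. Soc. Lecture Note Series 91, Cambridge Univ. Press, 1984.

\end{thebibliography}

\end{document}
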